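\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Cox{\hfill \Box}
\def\R{{\mathbb R}}
\def\GG{{\mathcal G}}
\def\PP{{\mathcal P}}
\def\eq{\mathrm{eq}}

\begin{document}

\title{A short proof of synchronization\\ for discrete mean-field rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Jahnel and K\"ulske
that their non-reversible mean-field dynamics for $q$-valued rotators has an
attractive periodic orbit.

The main step is the strict decrease of the free energy. We deduce it from the
inequality $\log u\leq u-1$ and the fact that a system of rotators exerts no
torque on itself. The same calculation works for every smooth rotation-invariant
pair interaction.
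\end{abstract}

\section{Introduction}

A large system of noisy rotators can settle into a collective periodic motion.
For continuous spins in mean field this is well understood through the Kuramoto
model without disorder, which in a rotating frame is a gradient flow of the free
energy (\cite{BGP10,GPP12}). For spins with finitely many values there is no
rotating frame. Maes and Shlosman \cite{MS} nevertheless proposed a mechanism
for rotating states of discrete spins, and Jahnel and K\"ulske \cite{JK12}
realized it on the lattice by discretizing the XY model.

In \cite{JK14} the same authors studied the mean-field version of their dynamics.
Their main theorem says that the discretized Gibbs measures form a periodic orbit
which attracts every initial state whose free energy lies below that of the
equidistribution. Later work on attractors of irreversible lattice systems quotes
this result (\cite{JK19}), but we know of no second proof.

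The difficulty is to show that the free energy decreases, although the dynamics
is non-reversible and its rates are only implicitly defined. In \cite{JK14} the
time derivative is rewritten as a function of unnormalized measures with a
prescribed mean field, and this function is maximized. One exhibits a solution of
$q+2$ Lagrange equations, proves concavity from a $q\times q$ Hessian, and
determines the kernel of the Hessian to treat the case of equality. The authors
remark that the argument appears to be special to the scalarproduct interaction.
Is there a direct reason for the sign? Which property of the interaction does it
need?

We show that no maximization is necessary. If one applies $\log u\leq u-1$ to each
term of the time derivative, the resulting upper bound is, up to sign, the total
torque which the rotators exert on each other. This is zero by rotation
invariance. The case of equality is just the case $u=1$. The calculation consists
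of formulas \eqref{Torque} and \eqref{Key} below.

We also shorten the construction of the flow. Where \cite{JK14} uses two
Dobrushin-type comparisons of measures, following \cite{EKO11}, we minimize one
convex function on $\R^2$. No result of \cite{JK14} is used in our proofs.

Several ingredients are not new. The formula for the time derivative is
\cite[Lemma 3.1]{JK14}. The integration over a single arc in \eqref{Torque} also
occurs there, in the verification of the Lagrange equations. The use of
$\log u\leq u-1$ together with a balance condition is classical for Markov chains
and for complex balanced reaction networks (\cite{HJ72}, see \cite{GK15} for the
history). For nonlinear Markov processes the corresponding condition is a
stationary Hamilton--Jacobi equation, whose subsolutions were used as Lyapunov
functions by Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR15}. Our
observation is that for discretized rotators this condition is the vanishing of
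the torque. The convex function is the variational form of the familiar
Hubbard--Stratonovich transformation, and the last step is LaSalle's invariance
argument \cite{La60}.

\subsection{Model and Main Results}

Identify $S^1$ with $[0,2\pi)$, let $\alpha(ds)=ds$ be Lebesgue measure and put
$e_s=(\cos s,\sin s)$. A measure $\nu\in\PP(S^1)$ has magnetization and free
energy
$$
m(\nu)=\int e_s\,\nu(ds),\qquad
\Psi(\nu)=S(\nu|\alpha)-\frac{\beta}{2}|m(\nu)|^2 ,
$$
where $S$ is relative entropy. (We omit the additive constant by which
\cite{JK14} normalizes $\Psi$.) Rotation by the angle $t$, of vectors or of
measures, is denoted by $R_t$.

For $q\geq2$ let $\theta_k=2\pi k/q$ and $S_k=[\theta_{k-1},\theta_k)$, with
indices modulo $q$. The discretization $T\nu=(\nu(S_k))_{k=1,\dots,q}$ belongs to
the simplex $\Delta=\PP(\{1,\dots,q\})$. We write $p$ for points of $\Delta$ and
$\eq=(\frac1q,\dots,\frac1q)$ for the equidistribution. The discrete-spin free
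energy is
$$
\Psi'(p)=\inf\{\Psi(\nu):T\nu=p\},
$$
and $\GG$, $\GG'$ are the sets of global minimizers of $\Psi$, $\Psi'$. We work in
the parameter regime of \cite{JK14},
\begin{equation}\label{Regime}
\beta>2\qquad\text{and}\qquad\beta\sin^2(\pi/q)<1 .
\end{equation}
Numbered statements of \cite{JK14} are quoted from the arXiv version.

\subsubsection{The dynamical system and its closed orbit}

The first two statements say that the objects in the main theorem exist. They
correspond to the uniqueness part of Theorem 1.4, to Lemma 2.2 and to Theorem 1.6
of \cite{JK14}.

\begin{prop}\label{Flow}
For each $p\in\Delta$ the infimum defining $\Psi'(p)$ is attained at exactly one
measure $\nu^p$, and $\Psi'$ is continuous on $\Delta$. The equation
\begin{equation}\label{ODE}
\dot p_k=c(k-1,p)\,p_{k-1}-c(k,p)\,p_k,\qquad
c(k,p)=\frac{e^{\beta\langle m(\nu^p),e_{\theta_k}\rangle}}
{\int_{S_k}e^{\beta\langle m(\nu^p),e_s\rangle}ds},
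\end{equation}
has for each initial value $p\in\Delta$ a unique solution $(\varphi_tp)_{t\geq0}$
in $\Delta$, which depends continuously on $p$.
\end{prop}

\begin{thm}\label{Orbit}
The map $T:\GG\to\GG'$ is a bijection with inverse $p\mapsto\nu^p$, and
$\varphi_tT\nu=TR_t\nu$ for all $\nu\in\GG$ and $t\geq0$. The set $\GG'$ is a single
periodic orbit of minimal period $2\pi$, and it does not contain $\eq$.
\end{thm}

\subsubsection{Attractivity of the closed orbit}

The next two statements contain Proposition 1.7 and Theorem 1.8 of \cite{JK14}.

\begin{prop}\label{Lyapunov}
For every $p\in\Delta$ the right derivative
$D(p)=\frac{d}{dt}\big|_{t=0+}\Psi'(\varphi_tp)$ exists in $[-\infty,0]$. It
vanishes if and only if $p\in\GG'\cup\{\eq\}$. In particular $\Psi'$ is
non-increasing along every trajectory.
\end{prop}

\begin{thm}[Synchronization]\label{Main}
If $\Psi'(p)<\Psi'(\eq)$, then $\mathrm{dist}(\varphi_tp,\GG')\to0$ as
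$t\to\infty$. Thus every neighborhood of $\GG'$ contains the trajectory from some
finite time on. For arbitrary $p\in\Delta$, either the same conclusion holds or
$\varphi_tp\to\eq$.
\end{thm}

The paper \cite{JK14} also derives \eqref{ODE} as the limit of an $N$-particle jump
process and linearizes it at $\eq$. These separate results enter neither the
statement nor the proof of Theorem \ref{Main}, and we do not revisit them.

\subsubsection{Outline of the paper}

Section \ref{Dynamics} contains the proof of Proposition \ref{Flow}. In Subsection
\ref{Sec_Orbit} we prove Theorem \ref{Orbit}, and in Subsection \ref{Sec_Attr}
Proposition \ref{Lyapunov} and Theorem \ref{Main}. Subsection \ref{Sec_General},
which is not needed for the main theorem, extends the decrease of the free energy
to general pair interactions.

\section{Rotation dynamics}\label{Dynamics}

For a field $x\in\R^2$ let $Z_k(x)=\int_{S_k}e^{\langle x,e_s\rangle}ds$. For
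$p\in\Delta$ let $\nu_{p,x}$ be the probability measure with density
$p_ke^{\langle x,e_s\rangle}/Z_k(x)$ on $S_k$, so that $T\nu_{p,x}=p$. With
$0\log0=0$, define the continuous function
$$
E(p,x)=\frac{|x|^2}{2\beta}+\sum_{k=1}^qp_k\log\frac{p_k}{Z_k(x)} .
$$

\bigskip
\textbf{Proof of Proposition \ref{Flow}: }
Differentiating in $x$ gives
$$
\nabla_xE=\frac{x}{\beta}-m(\nu_{p,x}),\qquad
\nabla_x^2E=\frac{1}{\beta}I-\sum_kp_kC_k(x),
$$
where $C_k(x)$ is the covariance matrix of $e_s$ under the density
$e^{\langle x,e_s\rangle}/Z_k(x)$ on $S_k$. For a unit vector $v$, the values of
$\langle v,e_s\rangle$ on $S_k$ lie in an interval of length $2\sin(\pi/q)$, so their
variance is at most $\sin^2(\pi/q)$. By \eqref{Regime}, $E(p,\cdot)$ is therefore
uniformly convex. Its minimizer $x(p)$ is the only solution of the mean-field
equation
\begin{equation}\label{MF}
x=\beta\,m(\nu_{p,x}).
\end{equation}
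Since $\nabla_xE$ is smooth in $x$ and affine in $p$, the implicit function theorem
shows that $x(p)$ is smooth up to the boundary of $\Delta$.

Now let $T\nu=p$ and put $x=\beta m(\nu)$. Integrating the logarithm of the density
of $\nu_{p,x}$ against $\nu$, we get
\begin{equation*}
\begin{split}
\Psi(\nu)&=S(\nu|\nu_{p,x})+\sum_kp_k\log\frac{p_k}{Z_k(x)}
+\langle x,m(\nu)\rangle-\frac\beta2|m(\nu)|^2\\
&=S(\nu|\nu_{p,x})+E(p,x)\;\geq\;E(p,x(p)).
\end{split}
\end{equation*}
Equality holds if and only if $\nu=\nu_{p,x(p)}$ and $\beta m(\nu)=x(p)$. By
\eqref{MF} the first condition implies the second. Hence the constrained
minimizer exists and is unique, and
\begin{equation}\label{Rep}
\nu^p=\nu_{p,x(p)},\qquad \beta m(\nu^p)=x(p),\qquad
\Psi'(p)=E(p,x(p))=\min_xE(p,x).
\end{equation}

Thus $\Psi'$ is continuous, and the rates $c(k,\cdot)$ are positive and Lipschitz on
$\Delta$. Extend them to positive bounded Lipschitz functions on $\R^q$. The
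Picard--Lindel\"of theorem gives unique global solutions of \eqref{ODE}, continuous
in the initial value. A solution $p(t)$ started in $\Delta$ stays there, because it
solves the forward equation of the Markov chain which jumps from $k$ to $k+1$ at
rate $c(k,p(t))$.
$\Cox$

\bigskip
For a given $p\in\Delta$ we abbreviate from now on
$$
h(s)=\langle x(p),e_s\rangle,\qquad r_k=\frac{p_k}{\int_{S_k}e^{h(s)}ds},\qquad
w_k=e^{h(\theta_k)} .
$$
Then $\nu^p$ has density $r_ke^h$ on $S_k$, and \eqref{ODE} reads
\begin{equation}\label{Flux}
\dot p_k=r_{k-1}w_{k-1}-r_kw_k .
\end{equation}
In words, the flux from $k$ to $k+1$ is the density of $\nu^p$ at the right end of
$S_k$.

\section{Properties of the flow}

\subsection{Gibbs measures and the closed orbit}\label{Sec_Orbit}

Put $Z(\rho)=\int_0^{2\pi}e^{\rho\cos s}ds$ and
$g(\rho)=\rho^2/(2\beta)-\log Z(\rho)$ for $\rho\geq0$. Let $\mu_x$ be the
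probability measure with density $e^{\langle x,e_s\rangle}/Z(|x|)$ on $S^1$. The
following lemma is the well-known phase transition of the continuous model (see
\cite{BGP10}). For completeness we prove it, by the argument behind Descartes'
rule of signs.

\begin{lem}\label{Radius}
The function $g$ has a unique minimizer $\rho_*$, and $\rho_*>0$. Moreover
$x=\beta m(\mu_x)$ if and only if $|x|\in\{0,\rho_*\}$.
\end{lem}

\textbf{Proof of Lemma \ref{Radius}: }
Let $y=\rho^2/4>0$ and $b=\beta/2-1>0$. From
$Z(\rho)=2\pi\sum_{n\geq0}y^n/(n!)^2$ we obtain
$$
\frac{\beta Z(\rho)}{2\pi\rho\,y^{b}}\;\frac{dg}{d\rho}(\rho)
=\sum_{n\geq0}\frac{(n-b)\,y^{n-b}}{n!\,(n+1)!} .
$$
Every non-zero term on the right is strictly increasing in $y$. The term $n=0$
tends to $-\infty$ as $y\downarrow0$, and those with $n>b$ tend to $+\infty$ as
$y\uparrow\infty$. So $dg/d\rho$ has exactly one positive zero $\rho_*$, where it
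changes from negative to positive. The second claim follows since the gradient
of $g(|x|)$ is $x/\beta-m(\mu_x)$, and $m(\mu_0)=0$.
$\Cox$

\bigskip
\textbf{Proof of Theorem \ref{Orbit}: }
For all $p$ and $x$ we have $E(p,x)=S(p|T\mu_x)+g(|x|)$. So $E$ attains its minimum
over both variables exactly at the pairs $(T\mu_x,x)$ with $|x|=\rho_*$. Since
$\nu_{T\mu_x,x}=\mu_x$, it follows from \eqref{Rep} that
$$
\GG'=\{T\mu_x:|x|=\rho_*\},\qquad\GG=\{\mu_x:|x|=\rho_*\},
$$
and that $\nu^p=\mu_x$ for $p=T\mu_x\in\GG'$. This proves the bijection. For
$p=\eq=T\mu_0$ equation \eqref{MF} is solved by $x=0$. Hence $\nu^{\eq}=\mu_0$ and
$\eq\notin\GG'$.

Let $\nu\in\GG$ have density $f$ and put $p(t)=TR_t\nu$. Then
$$
\dot p_k(t)=\frac{d}{dt}\int_{S_k}f(s-t)\,ds=f(\theta_{k-1}-t)-f(\theta_k-t).
$$
This is \eqref{Flux}, because $\nu^{p(t)}=R_t\nu$ has density $f(\cdot-t)$. So
$p(t)=\varphi_tT\nu$. Finally, $R_t\mu_x=\mu_{R_tx}$ runs through $\GG$ exactly once
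for $t\in[0,2\pi)$.
$\Cox$

\subsection{Attractivity of the closed orbit via vanishing torque}\label{Sec_Attr}

\textbf{Proof of Proposition \ref{Lyapunov}: }
Write $x=x(p)$ and $v^\perp=R_{\pi/2}v$. The torque on a rotator at angle $s$ is
$\partial_sh(s)=\langle x,e_s^\perp\rangle$. Its mean under $\nu^p$ vanishes, because
$x$ is parallel to $m(\nu^p)$:
\begin{equation}\label{Torque}
\sum_kr_k(w_k-w_{k-1})=\sum_kr_k\int_{S_k}(\partial_sh)\,e^{h}\,ds
=\int\partial_sh\,d\nu^p=\langle x,m(\nu^p)^\perp\rangle=0 .
\end{equation}

Suppose first that all $p_k$ are positive. Differentiate $\Psi'(p)=E(p,x(p))$ along
the flow. As $\nabla_xE(p,x)=0$, we get $D(p)=\sum_k(1+\log r_k)\dot p_k$. Insert
\eqref{Flux}, shift the index, and use $\log u\leq u-1$ and \eqref{Torque}:
\begin{equation}\label{Key}
D(p)=\sum_kw_kr_k\log\frac{r_{k+1}}{r_k}\;\leq\;\sum_kw_k(r_{k+1}-r_k)
=-\sum_kr_k(w_k-w_{k-1})=0 .
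\end{equation}
Equality holds if and only if all $r_k$ are equal, that is, $\nu^p=\mu_x$. In this
case $p=T\mu_x$ and $x=\beta m(\mu_x)$, so $p\in\GG'\cup\{\eq\}$ by Lemma
\ref{Radius}. Conversely, we saw in the proof of Theorem \ref{Orbit} that
$\nu^p=\mu_x$ for all $p\in\GG'\cup\{\eq\}$.

Now let $p$ lie on the boundary of $\Delta$, which is disjoint from
$\GG'\cup\{\eq\}$. For $p(t)=\varphi_tp$ we have by \eqref{Rep}
$$
\Psi'(p(t))-\Psi'(p)\leq E(p(t),x)-E(p,x).
$$
All terms of $E(p(t),x)$ have a finite right derivative at $t=0$, except possibly
the terms $p_k(t)\log p_k(t)$ with $p_k=0$. These start at zero and are
non-positive. There is a $k$ with $p_{k-1}>0=p_k$. For this $k$ we have
$\dot p_k(0)>0$, so $t^{-1}p_k(t)\log p_k(t)\to-\infty$. Hence $D(p)=-\infty$.

Finally, $t\mapsto\Psi'(\varphi_tp)$ is continuous and has right derivative
$D(\varphi_tp)\leq0$ at every $t$. It is therefore non-increasing.
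$\Cox$

\bigskip
\textbf{Proof of Theorem \ref{Main}: }
By Proposition \ref{Lyapunov}, $\Psi'(\varphi_tp)$ decreases to a limit
$L\leq\Psi'(p)$. Let $p^*=\lim_n\varphi_{t_n}p$ with $t_n\to\infty$ be a limit point
of the trajectory. By continuity,
$$
\Psi'(\varphi_tp^*)=\lim_n\Psi'(\varphi_{t+t_n}p)=L\qquad\text{for all }t\geq0 .
$$
Thus $\Psi'(p^*)=L$ and $D(p^*)=0$, so $p^*\in\GG'\cup\{\eq\}$. If
$L\neq\Psi'(\eq)$, in particular if $\Psi'(p)<\Psi'(\eq)$, all limit points lie in
$\GG'$. If $L=\Psi'(\eq)$, the only limit point is $\eq$, since
$\Psi'(\eq)>\min\Psi'$. Compactness of $\Delta$ gives the asserted convergence in
both cases.
$\Cox$

\subsection{General pair interactions}\label{Sec_General}

The calculation \eqref{Key} needs only rotation invariance. To see this, drop
\eqref{Regime}, take an even function $W\in C^1(S^1)$ and let
$$
\Psi(\nu)=S(\nu|\alpha)+\Phi(\nu),\qquad
\Phi(\nu)=\frac12\iint W(s-\tilde s)\,\nu(ds)\nu(d\tilde s).
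$$
Define $\Psi'$ as before. Let $p\in\Delta$ have positive entries, let $\nu$ be any
minimizer of $\Psi$ under the constraint $T\nu=p$, and put
$$
h=-W*\nu,\qquad Z_k=\int_{S_k}e^{h(s)}ds,\qquad r_k=p_k/Z_k,\qquad
w_k=e^{h(\theta_k)} .
$$
For fine discretizations, $w_k/Z_k$ are the limiting rates of
\cite[Theorem 1.3]{JK14}, so the dynamics again has the form \eqref{Flux}.

\begin{prop}\label{General}
Let $p(t)$ be a curve in $\Delta$ with $p(0)=p$ whose velocity at $t=0$ is given by
\eqref{Flux}. Then
$$
\limsup_{t\downarrow0}\frac{\Psi'(p(t))-\Psi'(p)}{t}\leq0,
$$
and the inequality is strict unless $\nu$ has a density proportional to
$e^{-W*\nu}$.
\end{prop}

\textbf{Proof of Proposition \ref{General}: }
For $a\in\Delta$ let $\gamma_a$ have density $a_ke^h/Z_k$ on $S_k$. Expanding the
quadratic form $\Phi$ around $\nu$, we find for every $\eta\in\PP(S^1)$ and $a=T\eta$
$$
\Psi(\eta)=C+\sum_ka_k\log\frac{a_k}{Z_k}+S(\eta|\gamma_a)+\Phi(\eta-\nu),
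$$
where $C=\Phi(\nu)+\int h\,d\nu$. First take
$\eta=(1-\varepsilon)\nu+\varepsilon\gamma_p$. Minimality of $\nu$ and convexity of
$S$ give $0\leq-\varepsilon S(\nu|\gamma_p)+O(\varepsilon^2)$, so $\nu=\gamma_p$. Next
take $\eta=\gamma_{p(t)}$, which yields
$$
\Psi'(p(t))\leq C+\sum_kp_k(t)\log\frac{p_k(t)}{Z_k}+O(t^2)
$$
with equality at $t=0$. The upper limit in question is therefore at most
$\sum_kw_kr_k\log(r_{k+1}/r_k)$. The derivative of $W$ is odd, so the torque
$$
\int\partial_sh\,d\nu=-\iint\partial_sW(s-\tilde s)\,\nu(ds)\nu(d\tilde s)
$$
vanishes. As in \eqref{Torque} and \eqref{Key}, the sum is then non-positive, and it
is negative unless all $r_k$ are equal.
$\Cox$

\end{document}
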